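\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\proofend}{\hfill $\Box$\medskip}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{The limiting absorption principle for the Helmholtz equation with sign changing coefficients beyond the complementing condition}
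\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit of vanishing loss for the Helmholtz equation with sign changing coefficients. H.-M. Nguyen established this limit under the complementing condition, and for media which are ordered after a reflection through the interface $\Gamma$, for instance with a gap $\dist(x,\Gamma)^\alpha$, $\alpha<2$. He left open whether $\alpha<2$ is needed. We go further by three approaches. The first combines reflections with a Liouville transformation. It covers every $\alpha\ge0$ under a condition on the zero order term, which is void for $\alpha<2$ and whose constant is optimal for $\alpha\geq2$. In particular, Nguyen's theorem is false for $\alpha=2$. The second is microlocal and requires no ordering. It applies to smooth media whose contrast crosses the critical value transversally, and to the Veselago medium bounded by any smooth plane curve with nondegenerate inflection points. The third needs no hypothesis at the interface and gives the limiting absorption principle for almost every value of a contrast parameter. The exceptional values can form a residual subset of an interval, so resonance occurs in media which are nowhere complementary.
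\end{abstract}

\tableofcontents

\section{Introduction}

Negative index materials, first considered by Veselago \cite{Veselago}, are described in the scalar setting by a Helmholtz equation whose coefficients change sign across an interface. In such media the field may blow up as the loss tends to zero. This resonance is used for cloaking \cite{MN}, and it is natural to ask when it is absent.

\medskip
We work in the setting of Nguyen \cite{Ng}. Let $d\ge2$ and $k>0$. Let $A$ be a real, symmetric, bounded, uniformly elliptic matrix and $\Sigma$ a real bounded function on $\mR^d$, with $(A,\Sigma)=(I,1)$ outside a ball $B_{R_0}$. Let $D\subset\subset B_{R_0}$ be an open set of class $C^2$, with outer unit normal $\nu$, and put
$$
\Gamma=\partial D,\qquad \rho(x)=\dist(x,\Gamma),\qquad D_\tau=\{x\in D;\ \rho(x)<\tau\}.
$$
Set $s_\delta=-1-i\delta$ in $D$ and $s_\delta=1$ elsewhere. For $f\in L^2(B_{R_0})$ and small $\delta>0$, let $u_\delta\in H^1(\mR^d)$ be the solution of
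\begin{equation}\label{eq}
\dive(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta+i\delta u_\delta=f\quad\mbox{in }\mR^d .
\end{equation}
The \emph{homogeneous equation} is \eqref{eq} with $\delta=0$ and $f=0$. We assume unique continuation in the following form.
\begin{itemize}
\item[(U)] A solution of the homogeneous equation in a connected component of $\mR^d\setminus\Gamma$ is zero if it vanishes on a nonempty open set, or if it is $H^1$ near a component of the boundary and has zero Cauchy data there.
\end{itemize}
This holds if $A$ is Lipschitz on each side of $\Gamma$, and in the piecewise $C^1$ setting of \cite{Ng}.

We say that the \emph{limiting absorption principle holds} if $u_\delta$ converges in $H^1_{\loc}(\mR^d\setminus\Gamma)$ as $\delta\to0$ whenever $\supp f\subset B_{R_0}\setminus\Gamma$. The medium is \emph{resonant} if $\limsup_{\delta\to0}\|u_\delta\|_{L^2(K)}=\infty$ for some such $f$ and some compact set $K\subset\mR^d\setminus\Gamma$.

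\medskip
Well-posedness for a constant noncritical contrast goes back to Costabel and Stephan \cite{CS}. The critical contrast was treated for strictly convex interfaces and $d\ge3$ by Ola \cite{Ola} and by Kettunen, Lassas, and Ola \cite{KLO}. Variable isotropic coefficients whose contrast avoids the critical value were treated by Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC} using T-coercivity.

The most general conditions known to us are those of \cite{Ng}, whose arXiv numbering we follow. Let $A_+$ and $A_-$ be the restrictions of $A$ to the exterior and the interior of $D$. For $x\in\Gamma$ and $\xi$ tangent to $\Gamma$, set
$$
\Delta_\pm(x,\xi)=\langle A_\pm\nu,\nu\rangle\langle A_\pm\xi,\xi\rangle-\langle A_\pm\nu,\xi\rangle^2 .
$$
Given a reflection $F$ through $\Gamma$ (Definition~\ref{def}), write
$$
F_*A=\frac{DF\,A\,DF^T}{|\det DF|}\circ F^{-1},\qquad F_*\Sigma=\frac{\Sigma}{|\det DF|}\circ F^{-1}\quad\mbox{in }D_\tau .
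$$
Theorems 1, 2, and 3 of \cite{Ng} give the limiting absorption principle in the following three cases, where $c>0$ and the sign is chosen on each component of $D_\tau$:
\begin{itemize}
\item[(a)] $A_\pm$ are $C^1$ up to $\Gamma$ and satisfy the complementing condition, that is, $\Delta_+\ne\Delta_-$ for $\xi\neq0$;
\item[(b)] $\pm(A-F_*A)\ge c\rho^\alpha I$ with $\alpha<2$;
\item[(c)] $\pm(A-F_*A)\ge0$ and $\pm(F_*\Sigma-\Sigma)\ge c\rho^\beta$ with $\beta>0$.
\end{itemize}
The necessity of $\alpha<2$ is left open there. The same restriction appears in the extension to Maxwell's equations by Nguyen and Sil \cite{NS}. It is also shown in \cite{Ng} that resonance occurs if the medium is \emph{complementary}, meaning $(A,\Sigma)=(F_*A,F_*\Sigma)$, near a point of $\Gamma$, and it is suggested that this is its only cause. Later work includes self-adjoint realizations at the critical contrast \cite{CPP,Pan} and concentric layers \cite{ZG}.

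\medskip
Our starting point is that each of (a), (b), (c) makes the difference $T$ of the two Dirichlet-to-Neumann maps at $\Gamma$ a semidefinite operator. We first push this mechanism to its limit, and then dispense with it.

The first approach is variational. Besides a reflection, it uses the Liouville transformation $u\mapsto u/m$, familiar from the Calder\'on problem \cite{SU}, which trades a difference in $A$ for a difference in $\Sigma$. It gives a single criterion containing (a), (b), and (c) (Theorem~\ref{thm1}), with the following consequence.
\begin{itemize}
\item[1.] Let $\alpha\ge2$ and let $A$ be Lipschitz in $D_\tau$. The limiting absorption principle holds if
$$
\pm(A-F_*A)\ge c\rho^\alpha A,\qquad \pm k^2(\Sigma-F_*\Sigma)\le\kappa\rho^{\alpha-2}\langle A\nabla\rho,\nabla\rho\rangle ,
$$
where $c$ and $\kappa$ are real numbers with $2\kappa<\alpha(\alpha-1)c$ (Corollary~\ref{cor1}).
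\end{itemize}
The second approach is microlocal and lets $T$ be indefinite.
\begin{itemize}
\item[2.] For smooth media, the limiting absorption principle holds if the principal symbol of $T$, whatever its order, has an escape function (Theorem~\ref{thm2}). Examples are isotropic or two-dimensional media whose contrast crosses the critical value transversally, and $(A,\Sigma)=(I,1)$ in the plane when the curvature of $\Gamma$ has only simple zeros (Corollary~\ref{cor3}).
\end{itemize}
The third approach is spectral and makes no assumption at $\Gamma$.
\begin{itemize}
\item[3.] For every medium and almost every $\mu>0$, the limiting absorption principle holds after $A$ is multiplied by $\mu$ in $D$ (Theorem~\ref{thm3}).
\end{itemize}

These results are sharp in the following sense. For every $\alpha\ge2$ there are resonant media with $2\kappa=\alpha(\alpha-1)c$ to leading order, so the restriction $\alpha<2$ in (b) is necessary (Proposition~\ref{pro1}). The exceptional set in the third result can be residual in an interval, even for a sphere with analytic coefficients on both sides (Proposition~\ref{pro2}). These last media are nowhere complementary, and they show that the escape function cannot be omitted from the second result. We do not obtain a necessary and sufficient condition for an individual medium. In particular, degenerate zeros of the contrast are not treated in general.

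\medskip
The three approaches occupy Sections~\ref{sec2}, \ref{sec3}, and \ref{sec4}. The examples are in Section~\ref{sec5}.

\section{A variational approach via reflections and Liouville transformations}\label{sec2}

We compare the two sides of $\Gamma$ after changing both the variable and the unknown. The number $\tau>0$ is always small enough for $D_\tau$ to be a tubular collar.

\begin{definition}\label{def}
A \emph{reflection} is a bi-Lipschitz map $F$ from $U\setminus D$ onto $D_\tau\cup\Gamma$ with $F(x)=x$ on $\Gamma$, where $U\supset\bar D$ is open. A \emph{Liouville factor} is a positive Lipschitz function $m$ on $\overline{D_\tau}$ such that $\dive(A\nabla m)\in L^\infty(D_\tau)$, and $m=1$ and $A\nabla m\cdot\nu=0$ on $\Gamma$. We put
$$
A_m=m^2A,\qquad \Sigma_m=m^2\Sigma+k^{-2}m\dive(A\nabla m)\quad\mbox{in }D_\tau .
$$
\end{definition}

The choice $m=1$ is always allowed. On each component of $D_\tau$, we denote the two triples
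$$
(A_m,\Sigma_m,u/m)\quad\mbox{and}\quad(F_*A,F_*\Sigma,u\circ F^{-1})
$$
by $(A_1,\Sigma_1,u_1)$ and $(A_2,\Sigma_2,u_2)$, in an order which may depend on the component. For a compact set $K\subset\mR^d\setminus\Gamma$, let $\cN_K(u)^2=\|u\|_{H^1(K)}^2+q(u)$, where
$$
q(u)=\|u_1-u_2\|_{H^1(D_\tau)}^2+\int_{D_\tau}\langle(A_1-A_2)\nabla u_1,\nabla u_1\rangle+|\Sigma_1-\Sigma_2||u_1|^2 .
$$

\begin{theorem}\label{thm1}
Assume that $F$, $m$, and the order can be chosen so that, on each component of $D_\tau$:
\begin{itemize}
\item[i)] $A_1\ge A_2$, and there is $\theta<1$ such that
$$
k^2\int(\Sigma_1-\Sigma_2)_+|\varphi|^2\le\theta\int\langle(A_1-A_2)\nabla\varphi,\nabla\varphi\rangle
$$
for all $\varphi\in H^1(D_\tau)$ vanishing on $\{\rho=\tau\}$;
\item[ii)] there are layers $\{t'<\rho<t''\}$, with $t''$ arbitrarily small, on each of which $\lambda_{\min}(A_1-A_2)+|\Sigma_1-\Sigma_2|$ has a positive lower bound.
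\end{itemize}
Then the limiting absorption principle holds. More precisely, let $f\in L^2(B_{R_0})$ satisfy $|\int f\bar u|\le M\cN_{K_0}(u)$ for some $M$, some $K_0$, and all $u\in H^1(\mR^d)$. Then, for all $K$ and $R$,
$$
\cN_K(u_\delta)\le CM,\qquad \cN_K(u_\delta-u_0)\to0,\qquad \delta\|u_\delta\|^2_{H^1(B_R)}\to0,
$$
with $C$ independent of $f$ and $\delta$. Here $u_0$ is the unique outgoing solution of \eqref{eq} with $\delta=0$ in the Hilbert space $\cH$ constructed in Section~\ref{sec22}.
\end{theorem}

The inequality in i) is trivial if $\Sigma_1\le\Sigma_2$. Thus case (c) is covered, and $\rho^\beta$ can be replaced by any positive continuous function of $\rho>0$. The next corollary contains case (b) and extends it to all exponents. In it, $o(\cdot)$ is uniform as $\rho\to0$.

\begin{corollary}\label{cor1}
Let $\alpha\ge0$ and let $F$ be a reflection. Assume that on each component of $D_\tau$, for one choice of the sign, one of the following holds:
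\begin{itemize}
\item[1)] $\pm(A-F_*A)\ge c\rho^\alpha I$ with $c>0$, and $\pm(\Sigma-F_*\Sigma)\le o(\rho^{\alpha-2})$;
\item[2)] $\alpha\ge2$, $A$ is Lipschitz, and for some real $c,\kappa$ with $2\kappa<\alpha(\alpha-1)c$,
\begin{equation}\label{sharp}
\begin{aligned}
\pm(A-F_*A)&\ge(c+o(1))\rho^\alpha A,\\
\pm k^2(\Sigma-F_*\Sigma)&\le(\kappa+o(1))\rho^{\alpha-2}\langle A\nabla\rho,\nabla\rho\rangle .
\end{aligned}
\end{equation}
\end{itemize}
Then the limiting absorption principle holds. Moreover, with $\omega=\rho^{(\alpha-2)_+}$,
\begin{equation}\label{weighted}
\int_{B_R}\rho^\alpha|\nabla u_\delta|^2+\omega|u_\delta|^2\le C_R\int\omega^{-1}|f|^2 ,
\end{equation}
and $u_\delta$ converges in the norm on the left whenever the right-hand side is finite.
\end{corollary}

The condition on $\Sigma$ in 1) is automatic for $\alpha<2$. In 2), the constant $c$ may be zero or negative. Case (a) is also a consequence of Theorem~\ref{thm1}, and the $C^1$ assumption enters only through (U).

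\begin{corollary}\label{cor2}
If $A_\pm$ are continuous up to $\Gamma$ and satisfy the complementing condition, then assumption 1) of Corollary~\ref{cor1} holds with $\alpha=0$ for some reflection. Hence $u_\delta$ converges strongly in $H^1_{\loc}(\mR^d)$ for every $f\in L^2(B_{R_0})$.
\end{corollary}

The first subsection below fixes a framework for the whole paper. The other two contain the proofs.

\subsection{Preliminaries}

Fix $R>R_0$ and put $\Omega=B_R$ and $H=H^1(\Omega)$. Let $H^*$ be the antidual of $H$; pairings are linear in the first argument. Let $S_\delta:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ map the trace of a solution of $\Delta u+(k^2+i\delta)u=0$ outside $\Omega$, outgoing if $\delta=0$ and decaying if $\delta>0$, to $\partial_ru$. The following standard facts come from the expansion in spherical harmonics (see, e.g., \cite{Ned}). The operators $\delta^{-1}(S_\delta-S_0)$ are compact and converge in norm as $\delta\to0$. Also $\Im\langle S_\delta g,g\rangle\ge0$ and $\Re\langle S_0g,g\rangle\le0$, and $\Im\langle S_0g,g\rangle=0$ only for $g=0$.

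Define $L_\delta,L_D:H\to H^*$ by
\begin{gather*}
\langle L_\delta u,v\rangle=b_\delta(u,v)=\int_\Omega\big(s_\delta A\nabla u\cdot\nabla\bar v-(k^2s_0\Sigma+i\delta)u\bar v\big)-\langle S_\delta u,v\rangle,\\
\langle L_Du,v\rangle=\int_DA\nabla u\cdot\nabla\bar v .
\end{gather*}
Equation \eqref{eq} reads $L_\delta u_\delta=-f$. We have $b_\delta(u,\bar v)=b_\delta(v,\bar u)$ and
\begin{equation}\label{expand}
L_\delta=L_0-i\delta L_D+\delta C_\delta ,
\end{equation}
where $C_\delta$ is compact and converges in norm as $\delta\to0$. The imaginary part of $b_\delta(u,u)$ controls $\delta\|\nabla u\|^2_{L^2(D)}+\delta\|u\|_{L^2(\Omega)}^2$. Using the real part as well, we get
\begin{equation}\label{loss}
\delta\|u\|_H^2\le C|b_\delta(u,u)| .
\end{equation}
By Caccioppoli's inequality and the continuity of the exterior problem at $\delta=0$, convergence of $u_\delta$ in $L^2_{\loc}(\Omega\setminus\Gamma)$ implies convergence in $H^1_{\loc}(\mR^d\setminus\Gamma)$ to an outgoing function.

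Let $N=(U\setminus D)\cup D_\tau$ be the collar of $\Gamma$ determined by $F$. For $u\in H$ and $v\in H^1_0(N)$, a change of variables and the identity
$$
A\nabla(m\varphi)\cdot\nabla(m\bar\psi)=m^2A\nabla\varphi\cdot\nabla\bar\psi+A\nabla m\cdot\nabla(m\varphi\bar\psi)
$$
give
\begin{equation}\label{fold}
b_0(u,\epsilon v)=\cE_1(u_1,v_1)-\cE_2(u_2,v_2),
\end{equation}
where $\cE_j(\varphi,\psi)=\int_{D_\tau}A_j\nabla\varphi\cdot\nabla\bar\psi-k^2\Sigma_j\varphi\bar\psi$. Here $\epsilon=1$ on the components of $N$ where the reflected triple has index $1$, and $\epsilon=-1$ on the others.

We decrease $\tau$ so that $N\subset\subset B_{R_0}$ and each $\cE_j$ is coercive on the functions vanishing on $\{\rho=\tau\}$. This preserves i) and ii), and changes $\cN_K$ only by terms which are absorbed by enlarging $K$. For $\phi\in H^{1/2}(\Gamma)$, let $E\phi\in H^1_0(N)$ be the solution of the homogeneous equation in $N\setminus\Gamma$ with trace $\phi$, extended by zero. Then
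$$
H=V\oplus E\big(H^{1/2}(\Gamma)\big),\qquad V=\{v\in H;\ v=0\mbox{ on }\Gamma\}.
$$
Fix $\chi\in C^\infty_c(N)$ equal to $1$ near $\Gamma$, and let $K_1=\bar\Omega\cap\supp(1-\chi)$. For $v\in V$ we have $b_0(\chi v,E\phi)=0$. Therefore
\begin{equation}\label{cross}
b_0(E\phi,v)=\overline{b_0(v,E\phi)},\qquad |b_0(v,E\phi)|\le C\|v\|_H\|E\phi\|_{H^1(K_1)} .
\end{equation}
Moreover, $s_0v\in V$ and
\begin{equation}\label{gardV}
\Re b_0(v,s_0v)\ge c\|v\|_H^2-C\|v\|^2_{L^2(\Omega)} .
\end{equation}

\begin{lemma}\label{lem1}
Let $u\in H^1_{\loc}(\mR^d\setminus\Gamma)$ be an outgoing solution of the homogeneous equation in $\mR^d\setminus\Gamma$ with $\Im\langle S_0u,u\rangle=0$. Assume that, whenever $u$ vanishes on one side of a component of $\Gamma$, it is an $H^1$ solution in a neighborhood of that component. Then $u=0$.
\end{lemma}

\noindent{\bf Proof.} We have $u=0$ outside $\Omega$, hence in the unbounded component of $\mR^d\setminus\Gamma$ by (U). If $u$ vanishes on one side of a component of $\Gamma$, its Cauchy data on the other side are zero, and (U) applies again. Every component of $\mR^d\setminus\Gamma$ is reached in finitely many steps. \proofend

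\subsection{Proof of Theorem~\ref{thm1}}\label{sec22}

\noindent{\bf Step 1: The energy of $E\phi$.} Let $e=E\phi$. Then $\cE_j(e_j,\cdot)=0$ on $H^1_0(D_\tau)$, and $e_1-e_2\in H^1_0(D_\tau)$. Hence \eqref{fold} yields
$$
b_0(e,\epsilon e)=(\cE_1-\cE_2)(e_1,e_1)+\cE_2(e_1-e_2,e_1-e_2).
$$
This is the Dirichlet principle, used as in \cite[Lemma 5]{Ng}. By i),
\begin{equation}\label{equiv}
c\,q(e)\le b_0(e,\epsilon e)\le Cq(e).
\end{equation}

We claim that, for every compact set $K\subset\bar\Omega\setminus\Gamma$,
\begin{equation}\label{obs}
\|e\|^2_{H^1(K)}\le C_Kq(e).
\end{equation}
Work in one component of $D_\tau$ and take a layer $Z=\{t'<\rho<t''\}$ as in ii). Let $\zeta$ be a nondecreasing Lipschitz function of $\rho$, equal to $0$ for $\rho\le t'$ and to $1$ for $\rho\ge t''$. Since $e_1=0$ on $\{\rho=\tau\}$ and $\zeta$ is monotone, integration along the normals gives $\|\zeta e_1\|_{L^2}\le C\tau\|\zeta\nabla e_1\|_{L^2}$, with $C$ independent of $\tau$ and $\zeta$. If $\tau$ was chosen small enough, the relation $\cE_1(e_1,\zeta^2e_1)=0$ therefore implies
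$$
\|\zeta e_1\|_{L^2}^2+\|\zeta\nabla e_1\|_{L^2}^2\le C_Z\int_Z\zeta|e_1||\nabla e_1| .
$$
By ii), $\int_Z\min(|e_1|,|\nabla e_1|)^2\le C_Zq(e)$. So the right-hand side is at most $C_Zq(e)^{1/2}(\|\zeta e_1\|_{L^2}+\|\zeta\nabla e_1\|_{L^2})$. This bounds $e_1$ in $H^1(\{\rho>t''\})$ by $C_Zq(e)^{1/2}$. As $q(e)$ controls $e_1-e_2$ and $t''$ is arbitrarily small, \eqref{obs} follows.

\medskip
\noindent{\bf Step 2: The space $\cH$.} Let $\cW$ be the completion of $E(H^{1/2}(\Gamma))$ for the norm $q^{1/2}$. By \eqref{obs} it maps continuously into $H^1_{\loc}(\bar\Omega\setminus\Gamma)$, and this map is injective by Fatou's lemma. Each $e\in\cW$ vanishes outside $N$, solves the homogeneous equation in $N\setminus\Gamma$, and satisfies $e_1-e_2\in H^1_0(D_\tau)$. By \eqref{obs}, Rellich's theorem, and Caccioppoli's inequality, the restriction $\cW\to H^1(K_1)$ is compact. Coercivity gives $V\cap\cW=\{0\}$. Define
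$$
\cH=V\oplus\cW,\qquad\|v+e\|^2_{\cH}=\|v\|_H^2+q(e).
$$
Then $H$ is dense in $\cH$, and $\cN_K\le C_K\|\cdot\|_{\cH}$ for $K\subset\bar\Omega\setminus\Gamma$. By \eqref{cross}, \eqref{equiv}, and \eqref{obs}, the form $b_0$ extends continuously to $\cH$. By an outgoing solution in $\cH$ we mean a solution of $L_0u=-f$ in $\cH^*$, continued outside $\Omega$ as an outgoing function.

In the spirit of T-coercivity \cite{BCC}, set $J(v+e)=s_0v+\epsilon e$. This is a bounded involution of both $H$ and $\cH$. From \eqref{cross}, \eqref{gardV}, and \eqref{equiv},
\begin{equation}\label{gard}
\Re b_0(u,Ju)\ge c\|u\|_{\cH}^2-C[u]^2,\qquad [v+e]:=\|v\|_{L^2(\Omega)}+\|e\|_{H^1(K_1)} .
\end{equation}
The seminorm $[\,\cdot\,]$ is compact, so $L_0:\cH\to\cH^*$ is Fredholm of index zero.

Suppose that $L_0u=0$ with $u=v+e\in\cH$. By density, $\Im\langle S_0u,u\rangle=-\Im b_0(u,u)=0$. Assume that $u$ vanishes on one side of a component $\Gamma'$ of $\Gamma$, and let $N'$ be the component of $N$ containing $\Gamma'$. On that half of $N'$, the function $e=-v$ is an $H^1_0$ solution, so it is zero. Since $e_1-e_2\in H^1_0(D_\tau)$, the same argument shows that $e=0$ on the other half. Thus $u=v$ in $N'$, and $b_0(v,\varphi)=0$ for $\varphi\in H^1_0(N')$. Lemma~\ref{lem1} gives $u=0$. Hence $L_0:\cH\to\cH^*$ is an isomorphism.

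\medskip
\noindent{\bf Step 3: A uniform estimate.} Let $u\in H$ solve $L_\delta u=g+\sqrt\delta\,h$, with $g\in\cH^*$ and $h\in H^*$. We claim that, for small $\delta$,
\begin{equation}\label{unif}
X:=\|u\|_{\cH}+\sqrt\delta\|u\|_H\le CY,\qquad Y:=\|g\|_{\cH^*}+\|h\|_{H^*} .
\end{equation}
By \eqref{loss}, $\delta\|u\|_H^2\le CXY$. By \eqref{expand},
$$
|b_0(u,Ju)|\le|b_\delta(u,Ju)|+C\delta\|u\|_H^2\le CXY .
$$
So \eqref{gard} gives $X\le C(Y+[u])$. If \eqref{unif} failed, there would be $\delta_n\to0$ and solutions $u_n$ with $[u_n]=1$, $Y_n\to0$, and $X_n$ bounded. Then $(L_{\delta_n}-L_0)u_n=O(\sqrt{\delta_n})$ in $H^*$. A weak limit $u\in\cH$ would satisfy $L_0u=0$ and $[u]=1$, contrary to Step 2.

\medskip
\noindent{\bf Step 4: Convergence.} Take $R$ so large that $K,K_0\subset\Omega$. Then $\|f\|_{\cH^*}\le CM$, and \eqref{unif} gives the asserted bound. Let $u_0=-L_0^{-1}f$. For $\varphi\in H$,
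$$
L_\delta(u_\delta-\varphi)=L_0(u_0-\varphi)-(L_\delta-L_0)\varphi ,
$$
and the last term is $O(\delta)$ in $H^*$. By \eqref{unif},
$$
\limsup_{\delta\to0}\big(\|u_\delta-u_0\|_{\cH}+\sqrt\delta\|u_\delta\|_H\big)\le C\|u_0-\varphi\|_{\cH} .
$$
The right-hand side can be made arbitrarily small. \proofend

\subsection{Proof of Corollaries~\ref{cor1} and \ref{cor2}}

\noindent{\bf Proof of Corollary~\ref{cor1}.} Hardy's inequality along the normals gives, for $\beta>1$ and $\varphi$ vanishing on $\{\rho=\tau\}$,
\begin{equation}\label{hardy}
\int_{D_\tau}\rho^{\beta-2}|\varphi|^2\le C_\beta\int_{D_\tau}\rho^\beta|\nabla\varphi|^2 ,
\end{equation}
with $C_\beta$ independent of small $\tau$. We give $(A_m,\Sigma_m)$ the index $1$ for the upper sign and the index $2$ for the lower sign.

In case 1), take $m=1$. Then i) follows for small $\tau$ from \eqref{hardy} with $\beta=\max(\alpha,3/2)$.

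In case 2), choose $\gamma$ with $\kappa/(\alpha(\alpha-1))<\gamma<c/2$ and take $m=1\mp\gamma\rho^\alpha$. Since $\dive(A\nabla\rho)$ is bounded, $m$ is a Liouville factor for small $\tau$, and
\begin{align*}
A_m&=(1\mp2\gamma\rho^\alpha+O(\rho^{2\alpha}))A,\\
k^2\Sigma_m&=k^2\Sigma\mp\gamma\alpha(\alpha-1)\rho^{\alpha-2}\langle A\nabla\rho,\nabla\rho\rangle+O(\rho^{\alpha-1}).
\end{align*}
By \eqref{sharp}, $A_1-A_2\ge(c-2\gamma+o(1))\rho^\alpha A$, and $\Sigma_1\le\Sigma_2$ near $\Gamma$. So i) holds.

In both cases $A_1-A_2\ge c'\rho^\alpha I$ with $c'>0$, which gives ii). By \eqref{hardy} with $\beta=\max(\alpha,2)$ and a cutoff, $\int_{B_R}\rho^\alpha|\nabla u|^2+\omega|u|^2\le C\cN_K(u)^2$ for a suitable $K$. Theorem~\ref{thm1} now applies with $M=C\|\omega^{-1/2}f\|_{L^2}$. \proofend

\noindent{\bf Proof of Corollary~\ref{cor2}.} The function $\Delta_+-\Delta_-$ is continuous, even in $\xi$, and nonzero for $\xi\ne0$. So it has a constant sign over each component of $\Gamma$. For $(x,t)\in\Gamma\times[0,t_0)$ and a constant $\lambda>0$ on each component, set
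$$
\Phi_+(x,t)=x+tX_+(x),\qquad\Phi_-(x,t)=x-\lambda tX_-(x),
$$
where $X_\pm$ are smooth uniform approximations of $A_\pm\nu$. Then $F=\Phi_-\circ\Phi_+^{-1}$ restricts to a reflection.

With $a=\langle A_\pm\nu,\nu\rangle$ and $z=\xi+r\nu$, one has $a\langle A_\pm z,z\rangle=\Delta_\pm(x,\xi)+\langle A_\pm\nu,z\rangle^2$. Hence, at $t=0$ and up to an arbitrarily small error, the quadratic forms of $(\Phi_+^{-1})_*A_+$ and $(\Phi_-^{-1})_*A_-$ at the covector $(\xi,\eta)$ are
$$
\Delta_+(x,\xi)+\eta^2\qquad\mbox{and}\qquad\lambda\Delta_-(x,\xi)+\lambda^{-1}\eta^2 .
$$
Take $\lambda$ slightly larger than $1$ where $\Delta_+>\Delta_-$, and slightly smaller where $\Delta_+<\Delta_-$. The difference of the two forms is then definite at $t=0$, and by continuity for small $t$. \proofend

\section{A microlocal approach via escape functions}\label{sec3}

We now turn to media whose two sides are not ordered. In this section $\Gamma$ is $C^\infty$, and $A$ and $\Sigma$ are $C^\infty$ up to $\Gamma$ on both sides in a neighborhood of $\Gamma$. We use the normal reflection $x+t\nu\mapsto x-t\nu$, so that $N=\{\rho<\tau\}$.

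Let $\Lambda_+\phi$ and $\Lambda_-\phi$ be the conormal derivatives of $E\phi$ on $\Gamma$, pointing out of the outer and the inner half of $N$ respectively. These are self-adjoint classical pseudodifferential operators with principal symbols $\sqrt{\Delta_\pm}$. Modulo smoothing operators they do not depend on $\tau$; see \cite{LU}. Put
$$
T=\Lambda_+-\Lambda_-,\qquad\mbox{so that}\quad\langle T\phi,\psi\rangle=b_0(E\phi,E\psi).
$$
We write $\{p,g\}=\partial_\xi p\cdot\partial_xg-\partial_xp\cdot\partial_\xi g$.

\begin{theorem}\label{thm2}
Assume that on each component of $\Gamma$ the operator $T$ has order $1-\ell$, for some integer $\ell\ge0$, with principal symbol $p$. Assume that there is a real smooth function $g$ on $T^*\Gamma\setminus0$, homogeneous of degree one, such that
\begin{equation}\label{escape}
\{p,g\}>0\quad\mbox{on }\{p=0\}.
\end{equation}
Then the limiting absorption principle holds. If $\ell=0$ on every component, then for all $f\in L^2(B_{R_0})$ and $0\le t<1/2$,
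$$
\|u_\delta\|_{H^t(B_R)}\le C_{R,t}\|f\|_{L^2},
$$
and $u_\delta$ converges in $H^t(B_R)$. The limit is the unique solution of \eqref{system} below which satisfies the radiation condition \eqref{rad} on $\Gamma$.
\end{theorem}

The complementing condition is the case where $\ell=0$ and $\{p=0\}$ is empty.

\begin{corollary}\label{cor3}
The limiting absorption principle holds in each of the following cases, the first two with $\ell=0$:
\begin{itemize}
\item[1)] $A_\pm=a_\pm I$ on $\Gamma$, and $0$ is a regular value of $a_+-a_-:\Gamma\to\mR$;
\item[2)] $d=2$, and $\det A_+-\det A_-$ has only simple zeros on $\Gamma$;
\item[3)] $d=2$, $(A,\Sigma)=(I,1)$ near $\Gamma$, and the curvature of $\Gamma$ has only simple zeros.
\end{itemize}
\end{corollary}

\begin{remark}
By Sard's theorem, each of these conditions is open and dense in its class. In 1), the complementing condition requires that $1$ is not a value of $a_+/a_-$, whereas we only require that it is not a critical value. For the medium in 3), \cite[Corollary 4]{Ng} treats the disc, and \cite[Proposition 2]{Ng} gives resonance if $\Gamma$ contains a segment.
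\end{remark}

\begin{remark}
A function $g$ as in \eqref{escape} is called an escape function. The idea comes from the theory of internal waves. There, Colin de Verdi\`ere and Saint-Raymond \cite{CSR} and Colin de Verdi\`ere \cite{CdV} use it to study $(P-i\delta)^{-1}$ for $P$ of order zero. Dyatlov and Zworski \cite{DZ} and Wang \cite{Wang} give proofs by radial estimates, on which Lemmas~\ref{lem2} and \ref{lem3} are modelled. In our problem the absorption has higher order than $T$ when $\ell\ge1$; for analytic operators, such limits are studied in \cite{GZ}. We give direct proofs.
\end{remark}

\subsection{Two commutator lemmas}

We write $\|\cdot\|_t$ for the norm of $H^t(\Gamma)$ and put $s=-\ell/2$, which is constant on each component. Homogeneous symbols are cut off near $\xi=0$. The quantization $\Op$ satisfies $\Op(1)=I$ and maps real symbols to self-adjoint operators. We use the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hor}: if $a\in S^t$ and $a\ge0$, then $\langle\Op(a)\phi,\phi\rangle\ge-C\|\phi\|^2_{(t-1)/2}$, with $C$ bounded by a seminorm of $a$.

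\begin{lemma}\label{lem2}
Let $0<\sigma\le1/6$. There is a real symbol $\beta$, homogeneous of degree zero and equal to $1$ near $\{g\le0\}$, with the following property. Set $\cB=\Op(\beta)$. If $\phi\in H^{3/2}(\Gamma)$, $0<\delta<1$, and $(T-i\delta\Lambda_-)\phi=y+\delta h$, then
$$
\|\phi\|^2_{s-\sigma}+\|\cB\phi\|_{s+\sigma}^2\le C\Big(\|y\|^2_{1/2-s}+\|\phi\|^2_{s-1}+\delta\|\phi\|^2_{1/2}+\delta\|h\|^2_{1/2}\Big).
$$
\end{lemma}

\noindent{\bf Proof.} By \eqref{escape} and homogeneity, for large $M$,
$$
G:=\{p,g\}+Mp^2|\xi|^{\ell-1}\ge c|\xi|^{1-\ell}.
$$
Choose smooth functions $\psi_1,\psi_2\ge0$ on $\mR$ such that:
\begin{itemize}
\item $\psi_1(t)=|t|^{2\sigma}$ for $t\le-1$, $\psi_1'<0$ for $t<1$, $\psi_1=0$ for $t\ge1$, and $\psi_1\le C|\psi_1'|$ on $[-1,1]$;
\item $\psi_2'<0$ on $\mR$, and $\psi_2(t)=t^{-2\sigma}$ for $t\ge1$.
\end{itemize}
With $n=\eps|\xi|$, set
$$
a=a_1+a_2,\qquad a_1=n^{2\sigma}\psi_1(g/n),\qquad a_2=n^{-2\sigma}\psi_2(g/n).
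$$
Regard $a_j$ as a function of the two variables $(g,n)$, and put $r_j=-Mp|\xi|^{\ell-1}\partial_ga_j$. Then
\begin{equation}\label{bracket}
-\{p,a_j\}+r_jp=|\partial_ga_j|\,G-\partial_na_j\,\{p,n\}.
\end{equation}
We have $|\partial_na_1|\le C|\partial_ga_1|$ everywhere, and $|\partial_na_2|\le C|\partial_ga_2|$ on $\{g\ge-n\}$, with $C$ independent of $\eps$. Also $|\{p,n\}|\le C\eps|\xi|^{1-\ell}$. Fix $\eps$ so small that, in these regions, \eqref{bracket} is at least $\frac12|\partial_ga_j|G$.

The ratio $g/n$ is bounded. Hence \eqref{bracket} is at least $c|\xi|^{2s+2\sigma}$ on $\{g\le n/2\}$ for $j=1$, and at least $c|\xi|^{2s-2\sigma}$ on $\{g\ge-n\}$ for $j=2$. On $\{g\le-n\}$, the term $j=1$ dominates the term $j=2$ for large $|\xi|$. Take $0\le\beta\le1$ with $\beta=1$ for $g\le n/4$ and $\beta=0$ for $g\ge n/2$. With $r=r_1+r_2\in S^{2\sigma-1}$, we obtain, for large $|\xi|$,
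$$
-\{p,a\}+rp\ge c\big(|\xi|^{2s-2\sigma}+\beta^2|\xi|^{2s+2\sigma}\big).
$$
Let $\cA=\Op(a)$. The sharp G\aa rding inequality gives
\begin{equation}\label{comm}
c\big(\|\phi\|^2_{s-\sigma}+\|\cB\phi\|^2_{s+\sigma}\big)\le-\langle i[T,\cA]\phi,\phi\rangle+\Re\langle T\phi,\Op(r)\phi\rangle+C\|\phi\|^2_{s+\sigma-1/2}.
\end{equation}

We estimate the three terms on the right. By the equation,
$$
-\tfrac12\langle i[T,\cA]\phi,\phi\rangle=-\Im\langle y+\delta h,\cA\phi\rangle-\delta\Re\langle\Lambda_-\phi,\cA\phi\rangle .
$$
Since $a\ge0$, the sharp G\aa rding inequality bounds the last term from above by $C\delta\|\phi\|_\sigma^2\le C\delta\|\phi\|_{1/2}^2$. As $3\sigma\le1/2$,
$$
|\langle y+\delta h,\cA\phi\rangle|\le C\|y\|_{1/2-s}\|\phi\|_{s-\sigma}+C\delta\|h\|_{1/2}\|\phi\|_{1/2}.
$$
Substituting $T\phi=y+\delta h+i\delta\Lambda_-\phi$, we also get
$$
|\langle T\phi,\Op(r)\phi\rangle|\le C\|y\|_{1/2-s}\|\phi\|_{s-1}+C\delta\big(\|h\|_{1/2}+\|\phi\|_{1/2}\big)\|\phi\|_{1/2}.
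$$
Finally, $s-1<s+\sigma-1/2<s-\sigma$, so the last term of \eqref{comm} is handled by interpolation. \proofend

From now on, $\cB$ is the operator obtained for $\sigma=1/6$ unless stated otherwise. The radiation condition on $\Gamma$ is
\begin{equation}\label{rad}
\phi\in H^{s-1/6}(\Gamma),\qquad\cB\phi\in H^{s+1/6}(\Gamma).
\end{equation}
The next lemma says that, under this condition, the interface can only absorb energy.

\begin{lemma}\label{lem3}
If $\phi$ satisfies \eqref{rad} and $T\phi\in H^{1/2-s}(\Gamma)$, then $\Im\langle T\phi,\phi\rangle\le0$.
\end{lemma}

\noindent{\bf Proof.} Let $w>0$ be smooth, homogeneous of degree one, and equal to $g$ near $\{\beta=0\}$. For large $M$,
\begin{equation}\label{wineq}
\{p,w\}+Mp^2|\xi|^{\ell-1}+M\beta^2|\xi|^{1-\ell}\ge0 .
\end{equation}
Take a smooth nonincreasing function $\psi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $\lambda$, put $\cA_\lambda=\Op(\psi(w/\lambda))$ and $c_\lambda=-\lambda^{-1}\psi'(w/\lambda)\ge0$. The symbols $\psi(w/\lambda)-1$ and $c_\lambda$ are $O(\lambda^{-1/3})$ in $S^{1/3}$ and $S^{-2/3}$ respectively. Thus $i[T,\cA_\lambda]+\Op(c_\lambda\{p,w\})$ is $O(\lambda^{-1/3})$ as an operator of order $2s-2/3$. Applying the sharp G\aa rding inequality to the product of \eqref{wineq} and $c_\lambda$, we obtain
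\begin{align*}
2\Im\langle T\phi,\cA_\lambda\phi\rangle&=\langle i[T,\cA_\lambda]\phi,\phi\rangle\\
&\le C\lambda^{-1/3}\Big(\|T\phi\|^2_{-s-5/6}+\|\cB\phi\|^2_{s+1/6}+\|\phi\|^2_{s-1/3}\Big).
\end{align*}
The computation is legitimate because $\cA_\lambda$ is smoothing. Since $\cA_\lambda\phi\to\phi$ in $H^{s-1/2}(\Gamma)$, it remains to let $\lambda\to\infty$. \proofend

\subsection{Proof of Theorem~\ref{thm2}}

Recall the standard properties of the Poisson operator $E$ \cite{Grubb}. For every real $t$, it is injective and bounded from $H^t(\Gamma)$ to $H^{t+1/2}$ of each half of $N$. It is smoothing away from $\Gamma$, up to $\partial N$. Thus the adjoint $E^*$ maps $L^2$ to $H^{1/2}(\Gamma)$, and maps $L^2(K)$ to $C^\infty(\Gamma)$ if $K$ is a compact set disjoint from $\Gamma$. By \eqref{cross}, the formula $\langle Pv,\psi\rangle=b_0(v,E\psi)$ defines a continuous map $P:V\to C^\infty(\Gamma)$.

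For $u=v+E\phi$, the equation $L_0u=-f$ takes the form
\begin{equation}\label{system}
b_0(v,v')+\overline{\langle Pv',\phi\rangle}=-\langle f,v'\rangle\quad\forall v'\in V,\qquad T\phi+Pv=-E^*f .
\end{equation}
This system makes sense for $v\in V$ and any distribution $\phi$.

\medskip
\noindent{\bf Step 1: Uniqueness.} Let $(v,\phi)$ satisfy \eqref{rad} and \eqref{system} with $f=0$. Taking $v'=v$ gives $b_0(v,v)=\overline{\langle T\phi,\phi\rangle}$. By Lemma~\ref{lem3},
$$
0\le\Im\langle S_0v,v\rangle=\Im\langle T\phi,\phi\rangle\le0 .
$$
Suppose that $u=v+E\phi$ vanishes on one side of a component $\Gamma'$ of $\Gamma$. On that side, $E\phi=-v$ is an $H^1_0$ solution, so it is zero, and $\phi=0$ on $\Gamma'$. Then \eqref{system} shows that $u=v$ is an $H^1$ solution near $\Gamma'$. By Lemma~\ref{lem1}, $u=0$, and hence $v=0$ and $\phi=0$.

\medskip
\noindent{\bf Step 2: Estimates.} Write $u_\delta=v+E\phi$. For smooth $\psi$, Green's formula in $D_\tau$ gives
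$$
|\langle L_Du_\delta,E\psi\rangle-\langle\Lambda_-\phi,\psi\rangle|\le C\|u_\delta\|_H\|\psi\|_{-1/2}.
$$
Testing the equation with $E\psi$, we therefore get
\begin{equation}\label{bdry}
(T-i\delta\Lambda_-)\phi=-E^*f-Pv+\delta h,\qquad\|h\|_{1/2}\le C\|u_\delta\|_H .
\end{equation}
The operator on the left is elliptic of order one for $\delta>0$, so $\phi\in H^{3/2}(\Gamma)$. Testing with $s_0v$ and using \eqref{cross} and \eqref{gardV}, we get
\begin{equation}\label{vest}
\|v\|_H\le C\big(\|f\|_{L^2}+\|v\|_{L^2}+\|\phi\|_{s-1}+\delta\|u_\delta\|_H\big).
\end{equation}
Set
\begin{align*}
X&=\|v\|_H+\|\phi\|_{s-\sigma}+\|\cB\phi\|_{s+\sigma}+\sqrt\delta\|u_\delta\|_H,\\
Y&=\|f\|_{L^2}+\|E^*f\|_{1/2-s},
\end{align*}
with $\sigma$ and $\cB$ as in Lemma~\ref{lem2}. By \eqref{loss}, $\delta\|u_\delta\|_H^2\le C|\langle f,u_\delta\rangle|\le CXY$. Together with \eqref{bdry}, \eqref{vest}, and Lemma~\ref{lem2}, this yields
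\begin{equation}\label{XY}
X\le C\big(Y+\|v\|_{L^2}+\|\phi\|_{s-1}\big).
\end{equation}

Take $\sigma=1/6$. If $\delta_n\to0$ and $X_n$ is bounded, then $\delta_n\|u_{\delta_n}\|_H\to0$. So every weak limit of $(v_n,\phi_n)$ satisfies \eqref{rad} and \eqref{system}. The last two terms of \eqref{XY} are compact, so Step 1 and the contradiction argument used for \eqref{unif} give $X\le CY$ for small $\delta$.

If $Y<\infty$, it follows that $(v,\phi)$ converges weakly to the unique solution of \eqref{rad} and \eqref{system}. Hence $u_\delta$ converges in $L^2_{\loc}(\Omega\setminus\Gamma)$. This applies to every $f$ supported away from $\Gamma$.

If $\ell=0$, then $Y\le C\|f\|_{L^2}$ for all $f$. Using \eqref{XY} again, we get $\|\phi\|_{-\sigma}\le C_\sigma\|f\|_{L^2}$ for every small $\sigma>0$. So $u_\delta$ is bounded in $H^{1/2-\sigma}$ on each side of $\Gamma$, hence in $H^{1/2-\sigma}(\Omega)$. Convergence in $H^t(\Omega)$ for $t<1/2$ follows by compactness. \proofend

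\subsection{Proof of Corollary~\ref{cor3}}

Suppose that $p=c(x)|\xi|^{1-\ell}$, where $0$ is a regular value of $c$. Then $g=-\langle\nabla_\Gamma c,\xi\rangle$ satisfies \eqref{escape}, because $\{p,g\}=|\nabla_\Gamma c|^2|\xi|^{1-\ell}$ on $\{c=0\}$. In case 1), $p=(a_+-a_-)|\xi|$. In case 2), $p=(\sqrt{\det A_+}-\sqrt{\det A_-})|\xi|$.

In case 3), let $x$ be arclength, $\varkappa(x)$ the curvature, and $t=\rho$. On the two sides the metric is $h^2dx^2+dt^2$ with $h=1\pm\varkappa t$. The Dirichlet-to-Neumann maps $\Lambda(t)$ of the parallel curves satisfy, modulo smoothing operators, the Riccati equation \cite{LU}
$$
\Lambda^2-\partial_t\Lambda-h^{-1}h_t\Lambda=(h^{-1}D_x)^2-k^2 .
$$
For $k=0$ it is solved by $\Lambda^0=|h^{-1}D_x|$, as one checks separately for $\xi>0$ and $\xi<0$. Thus $Q=\Lambda-\Lambda^0$ satisfies
$$
\Lambda^0Q+Q\Lambda^0+Q^2-\partial_tQ-h^{-1}h_tQ=-k^2 .
$$
Its leading symbol is $q_{-1}=-k^2h/(2|\xi|)$. At $t=0$, the symbol of $\Lambda^0$ and $q_{-1}$ do not depend on $x$. So the terms of order $-1$ give
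$$
2|\xi|q_{-2}=\partial_tq_{-1}+h_tq_{-1}=\mp k^2\varkappa/|\xi| .
$$
Subtracting the two sides, we find $\ell=3$ and $p=-k^2\varkappa|\xi|^{-2}$. \proofend

\section{A spectral approach via Herglotz functions}\label{sec4}

We return to the general assumptions of the introduction. For $\mu>0$, set $A^\mu=\mu A$ in $D$ and $A^\mu=A$ elsewhere.

\begin{theorem}\label{thm3}
For almost every $\mu>0$, the limiting absorption principle holds for the medium $(A^\mu,\Sigma)$.
\end{theorem}

The exceptional set does not depend on $f$. In electrostatics, boundary values of scalar Herglotz functions were used in a similar way for the polarizability of an inclusion \cite{HP}.

\subsection{Preliminaries}

We use the following theorem, due to de Branges \cite{dB}; see also Naboko \cite{Nab}. \emph{An analytic function on $\{\Im z>0\}$, whose values are trace class operators with nonnegative imaginary part, has nontangential limits in Hilbert--Schmidt norm at almost every real point.}

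Put $L(z)=L_0+(1-z)L_D$. By \eqref{expand}, the operator of \eqref{eq} for $A^\mu$ is
$$
L^\mu_\delta=L(\mu+i\mu\delta)+\delta C_\delta .
$$

\begin{lemma}\label{lem4}
For $\Im z>0$, the operator $L(z):H\to H^*$ is invertible. Uniformly for bounded $z$,
\begin{equation}\label{Lz}
\Im z\,\|u\|_H^2\le C\big(|\langle L(z)u,u\rangle|+\Im z\,\|L(z)u\|^2_{H^*}\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We first show that
$$
\|u\|_H^2\le C\big(\langle L_Du,u\rangle+\Im\langle S_0u,u\rangle+\|L(z)u\|_{H^*}^2\big).
$$
The real part of $\langle L(z)u,u\rangle$ gives this with the extra term $C\|u\|_{L^2}^2$ on the right. If that term could not be removed, compactness would produce $u\ne0$ with $L_Du=0$, $\Im\langle S_0u,u\rangle=0$, and $L_0u=0$. This contradicts Lemma~\ref{lem1}. Now
\begin{equation}\label{Imz}
-\Im\langle L(z)u,u\rangle=\Im z\,\langle L_Du,u\rangle+\Im\langle S_0u,u\rangle ,
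\end{equation}
which gives \eqref{Lz}. Hence $L(z)$ is bounded below. Being equal to its transpose, it is invertible. \proofend

\subsection{Proof of Theorem~\ref{thm3}}

Let $X=H^d_0(\Omega)$, so that $X^*=H^{-d}(\Omega)$. The space $X$ is dense in $H^*$, and the embedding $\iota:X\to L^2(\Omega)$ is Hilbert--Schmidt. So $\iota^*L(z)^{-1}\iota$ is analytic with trace class values, and its imaginary part is nonnegative by \eqref{Imz}. Therefore, for almost every $\mu$, the operators
$$
G_\delta=L(\mu+i\mu\delta)^{-1}
$$
converge in norm from $X$ to $X^*$ as $\delta\to0$. Fix such a $\mu$. By \eqref{Lz} and transposition,
\begin{equation}\label{Gd}
\delta\|G_\delta\|_{H^*\to H}+\sqrt\delta\|G_\delta\|_{X\to H}+\sqrt\delta\|G_\delta\|_{H^*\to X^*}\le C .
\end{equation}
By density, $\delta G_\delta\to0$ strongly from $H^*$ to $H$. Since $C_\delta$ converges in norm to a compact operator, $\|\delta G_\delta C_\delta\|_{H\to H}\to0$.

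Let $f\in X$ and $u_\delta=-(L_\delta^\mu)^{-1}f$. Then
$$
u_\delta=-G_\delta f-\delta G_\delta C_\delta u_\delta .
$$
With \eqref{Gd}, this gives first $\sqrt\delta\|u_\delta\|_H\le C\|f\|_X$ and then $\|u_\delta\|_{X^*}\le C\|f\|_X$. Thus $\sqrt\delta u_\delta\to0$ weakly in $H$, and $\sqrt\delta C_\delta u_\delta\to0$ in $H^*$. By \eqref{Gd} again, $u_\delta+G_\delta f\to0$ in $X^*$. Hence $u_\delta$ converges in $X^*$.

Next, for any $f\in L^2(\Omega)$ and any compact set $K\subset\Omega\setminus\Gamma$,
\begin{equation}\label{int}
\|u_\delta\|_{H^1(K)}\le C_K\big(\|u_\delta\|_{X^*}+\|f\|_{L^2}\big).
\end{equation}
Indeed, consider concentric balls $B(r)\subset B(r')$ in a compact subset of $\Omega\setminus\Gamma$. Caccioppoli's inequality and interpolation of $L^2$ between $H^1$ and $H^{-d}$ give, for some $j=j(d)$,
$$
\|u_\delta\|_{H^1(B(r))}\le\tfrac12\|u_\delta\|_{H^1(B(r'))}+C(r'-r)^{-j}\|u_\delta\|_{X^*}+C\|f\|_{L^2}.
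$$
The usual iteration over the radii yields \eqref{int}.

Consequently $(L_\delta^\mu)^{-1}$ is uniformly bounded from $X$ to $L^2(K)$. By transposition it is uniformly bounded from $L^2(K)$ to $X^*$. By \eqref{int} it is then uniformly bounded from $L^2(K)$ to $H^1(K')$, for all compact sets $K,K'\subset\Omega\setminus\Gamma$. For $f\in C_c^\infty(B_{R_0}\setminus\Gamma)$, the family $u_\delta$ is bounded in $H^1_{\loc}(\Omega\setminus\Gamma)$ and converges in $X^*$, so it converges in $L^2_{\loc}(\Omega\setminus\Gamma)$. The general case follows by density. \proofend

\section{Optimality of the results}\label{sec5}

The first example shows that the constant in Corollary~\ref{cor1} cannot be improved. With $c>0$, it also shows that \cite[Theorem 2]{Ng} fails for $\alpha=2$ and for every larger $\alpha$.

\begin{proposition}\label{pro1}
Let $D$ be smooth and nonempty, let $F$ be the normal reflection, and let $\alpha\ge2$ and $c\in\mR$. There is a resonant medium, with $(A,\Sigma)=(I,1)$ outside $D$ and $A$ Lipschitz in $D$, such that in $D_\tau$
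\begin{align*}
A-F_*A&=(c+o(1))\rho^\alpha A,\\
k^2(\Sigma-F_*\Sigma)&=\big(\tfrac12\alpha(\alpha-1)c+o(1)\big)\rho^{\alpha-2}\langle A\nabla\rho,\nabla\rho\rangle .
\end{align*}
\end{proposition}

\noindent{\bf Proof.} Let $m=1-\frac c2\rho^\alpha$. In $D_\tau$, with $\tau$ small, set
$$
A=m^{-2}F_*I,\qquad\Sigma=m^{-2}\big(F_*1-k^{-2}m\dive(A\nabla m)\big).
$$
Extend these to $D$, keeping $A$ Lipschitz and uniformly elliptic and $\Sigma$ bounded. Then $(A_m,\Sigma_m)=(F_*A,F_*\Sigma)$, and the two expansions follow as in the proof of Corollary~\ref{cor1}.

Let $O_t=F^{-1}(D_t)$. Take a ball $B\subset\subset O_{\tau/2}$ and $f=1_Be^{ikx_1}$. Suppose that $u_\delta$ stays bounded in $L^2_{\loc}(\mR^d\setminus\Gamma)$ as $\delta\to0$. By \eqref{loss}, $\sqrt\delta\|u_\delta\|_H\le C$. Put $w_\delta=u_\delta-(u_\delta/m)\circ F$ in $O_\tau$, so that $w_\delta=0$ on $\Gamma$.

Given $\varphi\in H^1(O_\tau)$ vanishing on $\{\rho=\tau\}$, extend it to $D_\tau$ as $m\,(\varphi\circ F^{-1})$ and use it as a test function. By \eqref{expand} and \eqref{fold},
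$$
\int_{O_\tau}\nabla w_\delta\cdot\nabla\bar\varphi-k^2w_\delta\bar\varphi=-\int f\bar\varphi+O\big(\sqrt\delta\,\|\varphi\|_{H^1}\big).
$$
Take $\varphi=\zeta^2w_\delta$, where $\zeta$ is a cutoff equal to $1$ on $O_{\tau/2}$ and to $0$ near $\{\rho=\tau\}$. By Poincar\'e's inequality in the thin collar, $w_\delta$ is bounded in $H^1(O_{\tau/2})$. A weak limit $w$ satisfies $\Delta w+k^2w=f$ in $O_{\tau/2}$ and has zero Cauchy data on $\Gamma$. By unique continuation, $w=0$ outside $\bar B$. Then
$$
|B|=\int(\Delta w+k^2w)e^{-ikx_1}=0,
$$
which is absurd. \proofend

The second example concerns Theorems~\ref{thm2} and \ref{thm3}. Let $d=3$ and $D=B_1$. Take $(A,\Sigma)=(I,1)$ outside $D$, and
$$
A=I+3|x|^{-2}(e_3\times x)\otimes(e_3\times x),\qquad\Sigma=0\quad\mbox{in }D .
$$
The coefficients are real analytic on each side of $\Gamma$, except at the origin, so (U) holds.

\begin{proposition}\label{pro2}
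For every $k>0$, the medium $(A^\mu,\Sigma)$ is resonant for all $\mu$ in a dense $G_\delta$ subset of $(1/2,1)$.
\end{proposition}

\noindent{\bf Proof.} In $D$ we have $\dive(A\nabla u)=\Delta u+3r^{-2}\partial_\vartheta^2u$, where $\vartheta$ is the azimuth. So $L^\mu_\delta$ is block diagonal with respect to the normalized spherical harmonics $Y_n^j$. Let $0\le j\le n$, and define $\lambda=\lambda_{nj}\in[n,2n]$ by $\lambda(\lambda+1)=n(n+1)+3j^2$. Let $h_n$ be the spherical Hankel function of the first kind, and set
$$
e=r^\lambda Y_n^j\ \mbox{ in }D,\qquad e=\frac{h_n(kr)}{h_n(k)}Y_n^j\ \mbox{ outside }D .
$$
Then $\langle L_0^\mu e,e\rangle=z_n-\mu\lambda$, where $z_n=-kh_n'(k)/h_n(k)$. The Wronskian identity and the asymptotics of $h_n$ for large $n$ give
$$
\Re z_n=n+O(1),\qquad\Im z_n=-\frac1{k|h_n(k)|^2},\qquad|h_n(k)|\sim\frac{(2n-1)!!}{k^{n+1}} .
$$

The interior and the outgoing exterior Dirichlet problems are uniquely solvable, and $z_n-\mu\lambda\neq0$. Hence $L_0^\mu$ is invertible on the block $(n,j)$. Let $K=\{1/4\le|x|\le1/2\}$ and $f=1_Ke$. As $\delta\to0$, $u_\delta$ converges to
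$$
u_0=v-\frac{\|e\|^2_{L^2(K)}}{z_n-\mu\lambda}\,e,
$$
where $v\in H^1_0(D)$ solves the interior Dirichlet problem, so that $\|v\|_{L^2}\le C\|f\|_{L^2}$. For $\mu=\mu_{nj}:=\Re z_n/\lambda_{nj}$, we obtain
$$
\frac{\|u_0\|_{L^2(K)}}{\|f\|_{L^2}}\ge c\,4^{-4n}|h_n(k)|^2-C .
$$
The right-hand side tends to infinity with $n$. Moreover, $\mu_{nj}=(1+3j^2/n^2)^{-1/2}+O(1/n)$, so these values accumulate at every point of $[1/2,1]$.

It follows that, for each integer $M\ge1$, the set of $\mu\in(1/2,1)$ such that
$$
\|1_K(L^\mu_\delta)^{-1}1_K\|_{L^2\to L^2}>M\quad\mbox{for some }\delta<1/M
$$
is dense. It is also open. By Baire's theorem, the intersection over $M$ is a dense $G_\delta$ set. For $\mu$ in this intersection, the uniform boundedness principle provides $f\in L^2(K)$ with $\limsup_{\delta\to0}\|u_\delta\|_{L^2(K)}=\infty$. \proofend

\begin{remark}
For these media, $\Delta_+=|\xi|^2$ and $\Delta_-=\mu^2(|\xi|^2+3\langle\xi,e_3\times x\rangle^2)$. The two forms differ at every $x\in\Gamma$, as one sees by taking $\xi\perp e_3\times x$. They are unchanged by $C^1$ reflections and by Liouville factors. So the medium is not complementary near any point of $\Gamma$, even up to a Liouville transformation.

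Furthermore, $\langle\xi,e_3\times x\rangle/|\xi|$ has only the critical values $\pm1$. Hence $dp\ne0$ on $\{p=0\}$ for every $\mu\in(1/2,1)$, and \eqref{escape} cannot be replaced by this weaker transversality condition when $d=3$. Finally, by Theorem~\ref{thm3}, the limiting absorption principle holds for almost every $\mu$ in the same interval. Stable and resonant media are thus both dense in this family.
\end{remark}

\end{document}
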